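\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\Hs}{\widetilde H^s(\Omega)}
\newcommand{\en}[1]{\|#1\|_a}
\newcommand{\skp}[1]{\langle #1\rangle}
\newcommand{\eremk}{\hbox{}\hfill\rule{0.8ex}{0.8ex}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Removing the boundary pollution in the FEM\\[1mm] for the integral fractional Laplacian}
\end{center}
\begin{center}
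Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
On quasi-uniform meshes, the known interior error bounds for the FEM for the integral fractional Laplacian are of first order. We determine the leading error term and show that it occurs on every such mesh and for every polynomial degree. We then remove it by changing only the diagonal of the stiffness matrix, independently of the right-hand side. The corrected piecewise linear method converges locally in $H^t$, $0\le t\le1$, with the optimal order $2-t$. This holds for all $s\in(0,1)$, on smooth domains and on all Lipschitz polytopes in any dimension $d\ge2$.
\end{abstract}

\section{Introduction}

Interior estimates for the finite element method (FEM), starting with \cite{NS74}, bound the error on a subdomain by a local best approximation error and the error in a weak norm. Through the second term, a distant singularity can pollute the approximation in regions where the solution is smooth.

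For the integral fractional Laplacian $(-\Delta)^s$, $0<s<1$, the whole boundary is such a singularity. Solutions behave like $\delta^s$, where $\delta$ is the distance to the boundary, \cite{RS14,Gru15}, and the energy error on quasi-uniform meshes is of order $h^{1/2}$, \cite{AB17}. Local estimates were obtained by Faustmann, Karkulik, and Melenk \cite{FKM22} and by Borthagaray, Leykekhman, and Nochetto \cite{BLN21}; see \cite{LW26} for recent progress in the maximum norm. By \cite{FKM22}, the interior error is $\mathcal O(h^{1-\varepsilon})$, and the computations reported there show first order even in the local $L^2$-norm. This leaves two questions. Is first order a true barrier for the Galerkin method on quasi-uniform meshes? If so, can it be overcome without giving up the mesh and the basis?

We answer both in the affirmative. For the Galerkin approximation $u_h$ of any fixed degree, we show that, along subsequences of an arbitrary sequence of quasi-uniform meshes,
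\begin{equation}\label{eq:intro1}
\frac1h\int_\Omega(u-u_h)\varphi\ \longrightarrow\ \int_{\partial\Omega}\ell\,\frac{u}{\delta^s}\,\frac{z}{\delta^s}\,dS .
\end{equation}
Here $z$ is the solution with right-hand side $\varphi$, and $\ell$ is bounded between two positive constants. Our main result is that there is a \emph{diagonal} matrix $\mathbf D$, independent of the right-hand side $f$, with the following property. If the piecewise linear stiffness matrix $\mathbf A$ is replaced by $\mathbf A-\mathbf D$, then the discrete solution $u_h^*$ satisfies
\begin{equation}\label{eq:intro2}
\|u-u_h^*\|_{H^t(\Omega_0)}\le C h^{2-t}\|f\|_{C^2(\overline\Omega)},\qquad 0\le t\le1,\quad \Omega_0\subset\subset\Omega .
\end{equation}
These are the rates of the interpolation error, with no logarithmic loss. The domain may be smooth or an arbitrary Lipschitz polytope. The mesh may be unstructured, or a Cartesian grid that does not fit the boundary.

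Earlier remedies change the approximation space. Graded meshes, \cite{AB17,BLN21,FKM22}, and $hp$-methods, \cite{FMMS23,BFMMS26}, refine towards the boundary. The closest result on quasi-uniform meshes is that of del Teso, Fronzoni, and G\'omez-Castro \cite{dTFG25}. They multiply the basis functions by a regularization of $\delta^s$ and prove the global energy rate $h^{2-s}|\log h|^{1/2}$ on sufficiently smooth domains. Their method needs a different stiffness matrix, their theory excludes polytopes, and their proved $L^2$-rate is below $2$. On the other hand, their estimate holds up to the boundary, while \eqref{eq:intro2} is local. In one dimension, extrapolation \cite{HC16} and singularity reconstruction \cite{JZ14} are also available.

The idea of curing pollution by a modification of the bilinear form is due to Zenger and Gietl \cite{ZG78}. Egger, R\"ude, and Wohlmuth \cite{ERW14} analyzed it for the Laplacian on polygons, where finitely many parameters are tuned at isolated corners. Here the singularity lies on a hypersurface and the operator is nonlocal. We calibrate $\mathbf D$ so that the method reproduces the cell averages of a single reference function $w$. As in \cite{dTFG25}, we then exploit that $u/w$ is more regular than $u$. The use of functions with vanishing coarse averages is borrowed from \cite{MP14}.

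Section~\ref{sec:main} defines the correction and states the results. Section~\ref{sec:proof1} proves \eqref{eq:intro2}, and Section~\ref{sec:proof2} proves \eqref{eq:intro1}.

\medskip
As to notation, $B(x,t)$ is an open ball, $\skp{\cdot,\cdot}$ is the $L^2$-inner product, and $\delta(x):=\dist(x,\R^d\setminus\Omega)$. The space $\Hs$ consists of the functions in $H^s(\R^d)$ that vanish outside $\Omega$. We write $\lesssim$ and $\simeq$ for one- and two-sided bounds with constants that do not depend on the mesh size.

\section{Main results}\label{sec:main}

\subsection{The model problem}

Let $d\ge2$, $s\in(0,1)$, and let $\Omega\subset\R^d$ be a bounded connected Lipschitz domain. With the kernel $K(x)=C(d,s)|x|^{-d-2s}$ of $(-\Delta)^s$, set
\[
a(u,v):=\frac12\iint_{\R^d\times\R^d}(u(x)-u(y))(v(x)-v(y))K(x-y)\,dx\,dy,\qquad \en{v}^2:=a(v,v).
\]
The solution $u\in\Hs$ with right-hand side $f$ is defined by
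\begin{equation}\label{eq:model}
a(u,v)=\skp{f,v}\qquad\forall v\in\Hs ,
\end{equation}
and we write $\A u=f$.

\begin{assumption}\label{ass}
The domain $\Omega$ and the reference function $w$ are of one of two types.
\begin{enumerate}
\item[(S)] $\Omega=\{\varrho>0\}$ with $\varrho\in C^\infty(\R^d)$ and $\nabla\varrho\ne0$ on $\partial\Omega$, and $w:=\max\{\varrho,0\}^s$.
\item[(P)] $\overline\Omega$ is a finite union of simplices, and $w:=\A^{-1}1$ is the torsion function.
\end{enumerate}
\end{assumption}

In case (P) we fix a triangulation of $\partial\Omega$ and denote by $\Sigma_n$ the union of its closed $n$-dimensional faces. We put $\Sigma:=\Sigma_{d-2}$ and $r(x):=\dist(x,\Sigma)$. In case (S) we put $\Sigma:=\emptyset$ and $r:\equiv2\diam\Omega$. For $f\in C^2(\overline\Omega)$, the function $u/\delta^s$ has boundary values on $\partial\Omega\setminus\Sigma$, which we call $\gamma_u$. We shall see that $\gamma_u\in L^2(\partial\Omega)$.

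\subsection{Discretization}

Fix $C_0\ge1$. A conforming simplicial triangulation $\T_h$ of an open set $\Omega_h\subset\Omega$ is \emph{admissible} if every element has diameter at most $h$ and contains a ball of radius $h/C_0$, and if $\{\delta>C_0h\}\subset\Omega_h$. Let $S_0^{p,1}(\T_h)$ be the space of continuous piecewise polynomials of degree $p$ that vanish outside $\Omega_h$. The Galerkin approximation $u_h\in S^{p,1}_0(\T_h)$ is given by \eqref{eq:model} with test functions from this space.

We abbreviate $V_h:=S^{1,1}_0(\T_h)$. Its nodal basis functions $\phi_i$ belong to the vertices $x_i\in\Omega_h$, and $I_hv:=\sum_iv(x_i)\phi_i$. Note that $\delta(x_i)\gtrsim h$.

To define the correction, fix a number $M$ and let $H:=Mh$. Choose a maximal $H$-separated set $\{y_j\}$ in $\{\delta\ge H\}$, and let $Q_j\subset\Omega$ be its Voronoi cells. For a function $\lambda$ that is constant on each $Q_j$, put
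\begin{equation}\label{eq:D}
D_i(\lambda):=\frac{\skp{\lambda,\phi_i}}{w(x_i)},\qquad b_\lambda(v_h,v_h'):=\sum_iD_i(\lambda)\,v_h(x_i)\,v_h'(x_i).
\end{equation}
Start from $(w_h^0,\lambda^0):=(I_hw,0)$. Determine $w_h^{n+1}\in V_h$ and the piecewise constant function $\lambda^{n+1}$ from the linear saddle point problem
\begin{equation}\label{eq:iter}
\begin{aligned}
a(w_h^{n+1}-w,v_h)-\skp{\lambda^{n+1},v_h}&=b_{\lambda^n}(w_h^n-I_hw,v_h)&&\forall v_h\in V_h,\\
\textstyle\int_{Q_j}(w_h^{n+1}-w)&=0&&\forall j.
\end{aligned}
\end{equation}
With the limit $(w_h,\lambda)$ of this iteration, set $D_i:=D_i(\lambda)$, $\mathbf D:=\operatorname{diag}(D_i)$, $b:=b_\lambda$, and $a_h:=a-b$. The \emph{corrected approximation} $u_h^*\in V_h$ solves
\begin{equation}\label{eq:corrected}
a_h(u_h^*,v_h)=\skp{f,v_h}\qquad\forall v_h\in V_h .
\end{equation}

\subsection{The main results}

\begin{theorem}\label{thm:main}
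Let Assumption~\ref{ass} hold. There is $M_0$ such that for each $M\ge M_0$ and every admissible mesh with $h$ sufficiently small, the iteration \eqref{eq:iter} converges with contraction factor $1/2$, and the following holds.
\begin{enumerate}[(i)]
\item $|D_i|\le Ch^{d-2s}(h/\delta(x_i))^2$, and $\frac12\en{v_h}^2\le a_h(v_h,v_h)\le\frac32\en{v_h}^2$ for all $v_h\in V_h$.
\item For all $f,\varphi\in C^2(\overline\Omega)$,
\[
|\skp{u-u_h^*,\varphi}|\le Ch^2\|f\|_{C^2(\overline\Omega)}\|\varphi\|_{C^2(\overline\Omega)}.
\]
\item For all $f\in C^2(\overline\Omega)$, all open sets $\Omega_0\subset\subset\Omega$, and all $t\in[0,1]$,
\[
\|u-u_h^*\|_{H^t(\Omega_0)}\le Ch^{2-t}\|f\|_{C^2(\overline\Omega)}.
\]
\end{enumerate}
The number $M_0$ depends only on $\Omega$, $w$, $s$, and $C_0$. The constant $C$ and the threshold for $h$ depend in addition on $M$ and, in (iii), on $\Omega_0$ and $t$.
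\end{theorem}

Without the correction, the error is of exact order one.

\begin{theorem}\label{thm:pollution}
Let Assumption~\ref{ass} hold and let $p\ge1$. There is $C=C(\Omega,w,s,C_0,p)$ such that every sequence of admissible meshes with $h\to0$ has a subsequence for which there is a function $\ell$ on $\partial\Omega$ with $C^{-1}\le\ell\le C$ and
\begin{equation}\label{eq:limit}
\lim_{h\to0}h^{-1}\skp{u-u_h,\varphi}=\int_{\partial\Omega}\ell\,\gamma_u\gamma_z\,dS\qquad\forall f,\varphi\in C^2(\overline\Omega),\quad z:=\A^{-1}\varphi .
\end{equation}
In particular, let $0\le f\in C^2(\overline\Omega)$, $f\not\equiv0$, and let $\Omega_0\subset\Omega$ be open and nonempty. Then there is $c>0$ such that $\|u-u_h\|_{L^1(\Omega_0)}\ge ch$ on every admissible mesh with $h$ sufficiently small.
\end{theorem}

\begin{remark}
Take a translation invariant triangulation of a Cartesian grid and keep the simplices contained in $\Omega$. This mesh is admissible, and $\mathbf A$ is a principal submatrix of a $d$-level Toeplitz matrix. So $\mathbf A-\mathbf D$ can be applied by FFT in $\mathcal O(N\log N)$ operations, $N=\dim V_h$. By (i), every preconditioner for $\mathbf A$ also serves for $\mathbf A-\mathbf D$. \eremk
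\end{remark}

\begin{remark}
The input of \eqref{eq:iter} consists of the numbers $w(x_i)$, $\int_{Q_j}w$, and $\skp{\A w,\phi_i}$. In case (S), the function $w$ is explicit. In case (P), it has to be computed once for the given domain. Data errors of size $h^\kappa$, with a sufficiently large fixed $\kappa$, and termination after $\mathcal O(|\log h|)$ steps are harmless. Indeed, the iteration is a contraction, and it is Lipschitz in the data with a constant polynomial in $1/h$. Hence the $D_i$ change by $\mathcal O(h^{d+2})$ and $u_h^*$ by $\mathcal O(h^2)$ in the energy norm. On polygons, the $hp$-method of \cite{FMMS23} reaches this accuracy with a number of unknowns polylogarithmic in $1/h$. We make no claim about the cost of computing $w$ on general polytopes. We also do not quantify $M_0$, and we report no computations. \eremk
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof1}

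The proof has four parts.
\begin{enumerate}[(i)]
\item \emph{Quotients.} Near $\Sigma$, the solution $u$ is a multiple of $w$ up to an error $r^\beta$ with $\beta>s$, whatever the angles of $\Omega$ are (Section~\ref{sec:quot}).
\item \emph{Calibration.} The error $\chi=w_h-w$ has vanishing cell averages and is bounded by a regularization of $w(h/\delta)^2$ (Section~\ref{sec:calib}).
\item \emph{Commutators.} A diagonal matrix commutes with nodal multiplication. If $u\approx gw$, the consistency error of $I_h(gw_h)$ therefore reduces to commutators of $a$ with $g$ (Section~\ref{sec:global}).
\item \emph{Localization.} The resulting weak estimate is upgraded to the local one (Section~\ref{sec:local}).
\end{enumerate}

We first collect some standard tools. For $x\in\overline\Omega$ and $t\le\diam\Omega$, the set $\Omega\cap B(x,t)$ contains a ball of radius $\simeq t$, which we call a corkscrew ball. Two points $x,y\in\Omega$ are joined in $\Omega$ by a path of length $\lesssim|x-y|$. For $t\le R$ we have $|\Omega\cap B(x,R)\cap\{\delta<t\}|\lesssim tR^{d-1}$. In case (P), also
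\begin{equation}\label{eq:geom}
|B(x,R)\cap\{r<t\}|\lesssim t^2R^{d-2},\qquad|\Omega\cap\{r<R,\ \delta<t\}|\lesssim tR .
\end{equation}
The Hardy, interpolation, and inverse inequalities read
\begin{equation}\label{eq:tools}
\|v/\delta^s\|_{L^2(\Omega)}\lesssim\en v,\qquad \en{v}\lesssim h^{-s}\big\||v|+h|\nabla v|\big\|_{L^2},\qquad\|\nabla v_h\|_{L^2}\lesssim h^{s-1}\en{v_h},
\end{equation}
for $v\in\Hs$, $v\in H_0^1(\Omega)$, and $v_h\in V_h$, respectively. With elementwise interpolation estimates they give the superapproximation property
\begin{equation}\label{eq:super}
\en{\eta v_h-I_h(\eta v_h)}\lesssim\min\big\{h\|\eta\|_{C^2}\en{v_h},\ h^{1-s}\|\nabla\eta\|_{L^\infty}\|v_h\|_{L^2(\omega_\eta)}\big\},
\end{equation}
where $\omega_\eta$ is the union of the elements that meet $\supp\eta$. Next, let $v,v'\in\Hs$ be supported in balls of radius $\lesssim t$ with centers $y,y'$, and let $n\in\{0,1,2\}$ of these two functions have integral zero. Then $\|v\|_{L^2}\lesssim t^s\en v$, and Taylor expansion of $K$ gives
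\begin{equation}\label{eq:offdiag}
|a(v,v')|\lesssim(1+|y-y'|/t)^{-d-2s-n}\en v\en{v'} .
\end{equation}
Finally, for Lipschitz functions $\eta$ there is the identity
\begin{equation}\label{eq:ims}
\en{\eta v}^2=a(v,\eta^2v)+\frac12\iint(\eta(x)-\eta(y))^2v(x)v(y)K(x-y)\,dx\,dy .
\end{equation}

\subsection{The quotient of two solutions}\label{sec:quot}

Put $W(x,t):=\sup_{B(x,t)}w$ and $\gamma(x):=W(x,r(x))/r(x)^s$.

\begin{lemma}\label{lem:reg}
We have $\A w\in C^2(\overline\Omega)$. There are exponents $s<\beta<\sigma<2s$ with $\beta<1$ such that the following holds for $\|f\|_{C^2(\overline\Omega)}\le1$, $g^0:=u/w$, and $x\in\Omega$:
\begin{align}
W(x,R)&\lesssim(R/t)^\sigma W(x,t)&&(0<t\le R),\label{eq:growth}\\
w(x)&\simeq W(x,\delta(x))\simeq\gamma(x)\delta(x)^s,\label{eq:wsize}\\
|\nabla^nu(x)|+|\nabla^nw(x)|&\lesssim w(x)\delta(x)^{-n}&&(n=0,1,2),\label{eq:wder}\\
|u(y)-g^0(x)w(y)|&\lesssim r(x)^\beta(1+|x-y|/r(x))^\sigma&&(y\in\R^d),\label{eq:R1}\\
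W(x,r(x))|\nabla^ng^0(x)|&\lesssim r(x)^{\beta-n}&&(n=1,2).\label{eq:R2}
\end{align}
Near each point of $\partial\Omega\setminus\Sigma$, the functions $u/\delta^s$ and $w/\delta^s$ are $C^2$ up to the boundary.
\end{lemma}

We will use repeatedly that, by \eqref{eq:growth}, $W(x,t)\simeq W(y,t')$ whenever $t\simeq t'\gtrsim|x-y|$.

\begin{proof}
We rely on the boundary Schauder estimate \cite[Thm.~1.4]{AR20}; see also \cite{Gru15}. If $U$ is a smooth bounded domain, $(-\Delta)^sv=F$ in $U\cap B(0,1)$, and $v=0$ in $B(0,1)\setminus U$, then
\begin{equation}\label{eq:schauder}
\|v/\mathrm d^s\|_{C^2(\overline U\cap B(0,1/2))}\le C\big(\|F\|_{C^2}+\|v\|_{L^\infty(\R^d)}\big),
\end{equation}
where $\mathrm d$ is a smooth defining function of $U$. We also use its interior version, without $\mathrm d$, \cite{RS14}. Cutting off $v$ shows that $\|v\|_{L^\infty}$ may be replaced by $\sup_y|v(y)|(1+|y|)^{-\sigma}$ if $\sigma<2s$.

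In case (S), the smoothness of $\A w$ is \cite[Cor.~2.3]{AR20}. Everything else follows from \eqref{eq:schauder} and $w\simeq\delta^s$. We turn to case (P), where $|u|\le w$ by the comparison principle. Let $L:=\diam\Omega$.

\emph{Step 1: Growth of $w$.} Estimates of this type are known for $s$-harmonic functions, \cite{Bog97}. Put
\[
P(x,t):=t^{2s}\int w(y)(t+|x-y|)^{-d-2s}\,dy .
\]
Riesz's Poisson kernel of a ball, \cite{Lan72}, evaluated at the center, is $P_\rho(y)=c\rho^{2s}(|y|^2-\rho^2)^{-s}|y|^{-d}\mathbf 1_{|y|>\rho}$. By comparison, $w(x)\le P_\rho*w(x)+C\rho^{2s}$ for all $\rho$, and $w(x)\ge P_\rho*w(x)$ for $\rho<\delta(x)$. We average these inequalities over $\rho\in(t,2t)$ and over $\rho\in(0,\delta(x))$, respectively. Since $P(x,t)\gtrsim t^{2s}$ for $x\in\overline\Omega$ and $t\le L$, we get
\[
W(x,t)\lesssim P(x,t)\quad(t\le L),\qquad w(x)\gtrsim P(x,\delta(x)).
\]
This proves $w(x)\simeq W(x,\delta(x))$. For $\delta(x)\le t\le L$ it also shows that $w\simeq P(x,t)\simeq W(x,t)$ on a corkscrew ball in $B(x,t)$. In particular, $W(x,t)\lesssim t^{-d}\int_{B(x,t)}w$. By Fubini's theorem,
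\[
\Phi(t):=\int_t^\infty W(x,R)R^{-1-2s}\,dR\lesssim t^{-2s}P(x,t)\lesssim t^{-2s}W(x,t)=-t\Phi'(t).
\]
The bound $\Phi\lesssim-t\Phi'$ is trivial for $t\ge L$. Thus $t^\varepsilon\Phi(t)$ is nonincreasing on $[\delta(x),\infty)$ for some $\varepsilon\in(0,s)$. As $\Phi(R)\gtrsim R^{-2s}W(x,R)$, we obtain \eqref{eq:growth} with $\sigma=2s-\varepsilon$ for $t\ge\delta(x)$. For smaller $t$ we use $W(x,t)\simeq w(x)$. The interior Schauder estimate in $B(x,\delta(x))$, together with $\delta^{2s}\lesssim w$, now gives \eqref{eq:wder}.

\emph{Step 2: Decay in a cone.} Let $\widehat v(x,\Y)$ denote the Caffarelli--Silvestre extension of $v$, \cite{CS07}. It solves $\operatorname{div}(\Y^{1-2s}\nabla\widehat v)=0$ for $\Y>0$, and its weighted normal derivative is a multiple of $(-\Delta)^sv$. For $x_0\in\partial\Omega$, let $\mathbb B_t$ be the upper half ball of radius $t$ about $(x_0,0)$, and set
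\[
E(x_0,t):=\min_{c\in\R}\ \sup_{\mathbb B_t}|\widehat u-c\,\widehat w| .
\]
Since $|\widehat u|\le\widehat w$, the minimum is attained at some $c\in[-1,1]$. The Poisson formula for the extension reads $\widehat w(x,\Y)\simeq P(x,\Y)$. For $t\le L$ we therefore have $\widehat w\lesssim W(x_0,t)$ in $\mathbb B_t$, and $\widehat w\gtrsim W(x_0,t)$ in $\mathbb B_t\cap\{\Y\ge t/2\}$.

Suppose that $\Omega$ coincides in $B(x_0,t)$ with its tangent cone at $x_0$. Up to translation there are finitely many such cones. We claim that
\begin{equation}\label{eq:decay}
E(x_0,\rho t)\lesssim\rho\,E(x_0,t)+t^{2s}\qquad(0<\rho\le1).
\end{equation}
We separate variables, as in \cite{TTV18}. Consider the spherical part of $\operatorname{div}(\Y^{1-2s}\nabla\,\cdot\,)$ on the unit hemisphere. Impose Dirichlet conditions on the part of the equator outside the cone, and natural conditions on the rest. Let $\Theta_1\ge0,\Theta_2,\dots$ be its orthonormal eigenfunctions in the weighted $L^2$-space. Write the eigenvalues as $\nu_n(\nu_n+d-2s)$ with $0<\nu_1\le\nu_2\le\dots$

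Then $\nu_2\ge1$. Indeed, a nontrivial combination of $\Theta_1$ and $\Theta_2$ is orthogonal to the constants. So the second eigenvalue is at least the first positive eigenvalue of the problem without Dirichlet conditions. An eigenfunction of the latter extends to a homogeneous solution on $\R^{d+1}$ that is even in $\Y$. Such a solution is a polynomial, \cite[Lem.~2.7]{CSS08}, so its degree is at least $1$.

Let $[V]$ be the coefficient of $\Theta_1$ in the restriction of a function $V$ to the spherical boundary of $\mathbb B_t$. The lower bound for $\widehat w$ gives $[\widehat w]\gtrsim W(x_0,t)$. With the minimizer $c$, put
\[
c':=[\widehat u-c\widehat w]/[\widehat w],\qquad V:=\widehat u-(c+c')\widehat w .
\]
Then $|c'|\lesssim E(x_0,t)/W(x_0,t)\lesssim1$. Hence $\sup_{\mathbb B_t}|V|\lesssim E(x_0,t)$, $[V]=0$, and the Neumann data of $V$ on $\Omega$ are bounded.

Split $V=V^1+V^2$. Here $V^2$ solves the mixed problem in $\mathbb B_t$ with these Neumann data on $\Omega$ and zero values on the rest of the boundary. Comparison with $C(t^{2s}-\Y^{2s})$ gives $|V^2|\lesssim t^{2s}$. In polar coordinates about $(x_0,0)$, the bounded homogeneous solution $V^1$ equals $\sum_{n\ge2}c_n\rho^{\nu_n}\Theta_n$ on the sphere of radius $\rho t$. Its weighted $L^2$-mean over $\mathbb B_{\rho t}$ is thus $\lesssim\rho E(x_0,t)$. The even reflection of $|V^1|$ is a subsolution, so the local maximum principle of \cite{FKS82} bounds $\sup_{\mathbb B_{\rho t/2}}|V^1|$ by a multiple of this mean. This proves \eqref{eq:decay} for $\rho\le1/2$, and for larger $\rho$ it is trivial.

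\emph{Step 3: Induction over the faces.} Fix $\beta\in(s,\min\{1,\sigma\})$. We show
\begin{equation}\label{eq:E}
E(x_0,t)\lesssim t^\beta\qquad(x_0\in\Sigma,\ t>0).
\end{equation}
Let $x_0\in\Sigma_n\setminus\Sigma_{n-1}$ and $\rho_0:=\dist(x_0,\Sigma_{n-1})$, with $\rho_0:=L$ for $n=0$. For two intersecting faces $F,F'$ and $x\in F$ we have $\dist(x,F\cap F')\lesssim\dist(x,F')$. So there is a fixed $c_0>0$ such that the ball of radius $t_0:=c_0\rho_0$ about $x_0$ meets only faces that contain $x_0$. In this ball $\Omega$ coincides with its tangent cone.

Let $t\ge t_0$. Then \eqref{eq:E} is trivial for $n=0$. For $n\ge1$ it follows by induction from $E(x_0,t)\le E(x_1,t+\rho_0)$, where $x_1\in\Sigma_{n-1}$ is nearest to $x_0$. For $t<t_0$, iterate \eqref{eq:decay} with a fixed small $\rho$. Since $\beta<\min\{1,2s\}$, this gives $E(x_0,t)\lesssim(t/t_0)^\beta(E(x_0,t_0)+t_0^\beta)\lesssim t^\beta$.

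\emph{Step 4: Conclusion.} Let $x\in\Omega$, $r=r(x)$, and let $x_0\in\Sigma$ be nearest to $x$. Let $c_k\in[-1,1]$ be the minimizer for $E(x_0,t_k)$, where $t_k:=2^kr$ and $k\ge0$. Then $|c_{k+1}-c_k|\lesssim t_k^\beta/W(x_0,t_k)$. By \eqref{eq:growth} and $\beta<\sigma$, we have on $B(x_0,t_n)$
\[
|u-c_0w|\lesssim\sum_{k\le n}t_k^\beta(t_n/t_k)^\sigma\lesssim r^\beta2^{n\sigma}.
\]
Thus $|u-c_0w|\lesssim r^\beta(1+|\cdot-x|/r)^\sigma$. By \eqref{eq:growth}, also $w\lesssim W(x,r)(1+|\cdot-x|/r)^\sigma$.

By the geometric fact in Step~3, there is $t\simeq r$ such that $\partial\Omega\cap B(x,8t)$ is empty or flat. Suppose $\delta(x)<t$. The scaled estimate \eqref{eq:schauder} gives, at $x$ and for $n\le2$,
\[
\Big|\nabla^n\frac{u-c_0w}{\delta^s}\Big|\lesssim r^{\beta-s-n},\qquad\Big|\nabla^n\frac w{\delta^s}\Big|\lesssim\gamma(x)\,r^{-n}.
\]
Consider the ball of radius $t$ that touches $\partial\Omega$ at the foot point of $x$. Its Poisson kernel at $x$ is $\gtrsim(\delta(x)/t)^st^{-d}$ on a nearby corkscrew ball, where $w\simeq W(x,t)$. Hence $w(x)\gtrsim\gamma(x)\delta(x)^s$, which completes \eqref{eq:wsize}. The quotient rule yields
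\[
W(x,r)\,|\nabla^n(g^0-c_0)(x)|\lesssim r^{\beta-n}\qquad(n=0,1,2).
\]
If $\delta(x)\ge t$, the same follows from the interior estimate. The cases $n=1,2$ are \eqref{eq:R2}, and the case $n=0$ gives \eqref{eq:R1}.
\end{proof}

We now regularize the quotient at distance $h$ from $\Sigma$. On $\Omega$, define
\[
\delta_h:=\delta+h,\qquad r_h:=r+h,\qquad\omega(x):=W(x,r_h(x)),\qquad\Lambda:=r_h^{\beta-1}/\omega .
\]

\begin{lemma}\label{lem:g}
Let $\|f\|_{C^2(\overline\Omega)}\le1$. There is $g\in C^2(\Omega)$ with $g=g^0$ on $\{r\ge3h\}$ and
\begin{gather}
|g|\lesssim1,\qquad|\nabla g|+r_h|\nabla^2g|\lesssim\Lambda,\label{eq:g1}\\
\omega(y)|g(x)-g(y)|\lesssim r_h(x)^\beta(1+|x-y|/r_h(x))^\sigma\qquad(x,y\in\Omega),\label{eq:g2}\\
\en{u-gw}\lesssim h,\qquad\|u-gw\|_{L^1}\lesssim h^2.\label{eq:g3}
\end{gather}
\end{lemma}

\begin{proof}
In case (S), take $g=g^0$. In case (P), use \eqref{eq:R1} for $x$ and for $y$, and subtract at a point of $\overline{B(y,r(y))}$ where $w$ is maximal. This gives
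\begin{equation}\label{eq:two}
W(y,r(y))|g^0(x)-g^0(y)|\lesssim r(x)^\beta(1+|x-y|/r(x))^\sigma .
\end{equation}
Let $\{z_n\}$ be a maximal $h$-separated subset of $\Sigma$. It has $\lesssim h^{2-d}$ points. Choose $0\le\vartheta_n\in C_0^\infty(B(z_n,3h))$ with $|\nabla^k\vartheta_n|\lesssim h^{-k}$, $\sum\vartheta_n\le1$, and $\sum\vartheta_n=1$ on $\{r\le h\}$. Pick $z_n'\in\Omega\cap B(z_n,h)$ with $r(z_n')\simeq h$, and put
\[
g:=g^0+\sum_n\vartheta_n\,(g^0(z_n')-g^0).
\]
Then $g(x)$ is a convex combination of values $g^0(x')$ with $|x'-x|\lesssim h$ and $r(x')\simeq r_h(x)$. So \eqref{eq:g1} and \eqref{eq:g2} follow from \eqref{eq:R2} and \eqref{eq:two}.

Next, $u-gw=\sum_n\vartheta_nv_n$ with $v_n:=u-g^0(z_n')w$. We have $|\A v_n|\le2$, and $|v_n|\lesssim h^\beta(1+|\cdot-z_n|/h)^\sigma$ by \eqref{eq:R1}. This gives the $L^1$-bound. Since $\beta<\sigma<2s$, identity \eqref{eq:ims} yields $\en{\vartheta_nv_n}^2\lesssim h^{d+\beta}+h^{d-2s+2\beta}\lesssim h^d$. By \eqref{eq:offdiag} and Schur's test, $\en{u-gw}^2\lesssim\sum_n\en{\vartheta_nv_n}^2\lesssim h^2$.
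\end{proof}

\subsection{Construction of the correction}\label{sec:calib}

In this subsection all constants are independent of $M$, which is assumed to be large, and $H$ is small.

The cells satisfy $B(y_j,H/2)\subset Q_j\subset B(y_j,C_1H)$. Choose functions $0\le\psi_j\in C_0^\infty(B(y_j,2C_1H))$ with $\sum\psi_j=1$ on $\overline\Omega$ and $|\nabla\psi_j|\lesssim H^{-1}$. Choose $\theta_j\in V_h$ supported in $B(y_j,H/2)$ with $\int\theta_j=1$ and $\en{\theta_j}\lesssim H^{-d/2-s}$. Define
\[
X:=\Big\{v\in\Hs:\int_{Q_j}v=0\ \ \forall j\Big\},\qquad X_h:=X\cap V_h,\qquad\pi v:=v-\sum_j\theta_j\int_{Q_j}v .
\]
The operator $\pi$ projects $\Hs$ onto $X$ and $V_h$ onto $X_h$. The functions $\pi(\psi_jv)$ and $S_jv_h:=\pi I_h(\psi_jv_h)$ are supported in $B_j:=B(y_j,(3C_1+2)H)$. If $v$ is supported in a ball of radius $\lesssim H$, then $\en{\pi v}+\en{\psi_jv}\lesssim\en v$.

The product rule for differences gives $\sum_j\en{\psi_jv}^2\lesssim\en v^2+H^{-2s}\|v\|_{L^2}^2$. On $X$, the Poincar\'e inequality in the balls $B_j$ gives $\|v\|_{L^2}\lesssim H^s\en v$. Together with \eqref{eq:super} we obtain
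\begin{equation}\label{eq:frame}
\sum_jS_jv_h=v_h,\qquad\sum_j\en{S_jv_h}^2\lesssim\en{v_h}^2\qquad\forall v_h\in X_h .
\end{equation}

Let $\delta_j:=\delta(y_j)\ge H$ and $\varkappa_{jl}:=1+|y_j-y_l|/H$. We introduce the weights
\[
m_j:=w(y_j)(H/\delta_j)^2 .
\]
By \eqref{eq:growth} and \eqref{eq:wsize}, they satisfy $m_l\lesssim\varkappa_{jl}^{2+\sigma}m_j$. For $v\in\Hs$, for piecewise constant $\lambda$ with values $\lambda_j$, and for a functional $F$ on $V_h$, put
\begin{gather*}
|v|_*:=\max_j\frac{H^{s-d/2}\en{\psi_jv}}{m_j},\qquad|\lambda|_\circ:=\max_j\frac{H^{2s}|\lambda_j|}{m_j},\\
|F|':=\max_j\ \sup_{v_h\in V_h,\ \supp v_h\subset B_j}\frac{H^{s-d/2}|F(v_h)|}{m_j\en{v_h}} .
\end{gather*}

\begin{lemma}\label{lem:linear}
\begin{enumerate}[(i)]
\item If $v\in X$, and $v'\in\Hs$ is supported in $B_j$, then
\begin{equation}\label{eq:res}
|a(v,v')|\lesssim H^{d/2-s}m_j|v|_*\en{v'} .
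\end{equation}
\item For $v_0\in\Hs$ and a functional $F$ on $V_h$, there are unique $\chi\in(v_0+V_h)\cap X$ and piecewise constant $\lambda$ with $a(\chi,v_h)-\skp{\lambda,v_h}=F(v_h)$ for all $v_h\in V_h$. They satisfy
\[
|\chi|_*+|\lambda|_\circ\lesssim|v_0|_*+|F|' .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Proof of (i).} We have $v=\sum_l\pi(\psi_lv)$, and each term has integral zero. By \eqref{eq:offdiag} it suffices to show $\sum_l\varkappa_{jl}^{-d-2s-1}m_l\lesssim m_j$. If $|y_l-y_j|\le\delta_j/2$, then $m_l\simeq m_j$. Now let $R=2^n\delta_j$ with $n\ge0$, and consider the indices with $R/2<|y_l-y_j|\le R$. For them $w(y_l)\lesssim2^{n\sigma}w(y_j)$. Moreover, $\sum_l(H/\delta_l)^2\lesssim(R/H)^{d-1}$, because $\partial\Omega$ is Lipschitz. So they contribute at most $C(H/R)^{2+2s}2^{n\sigma}w(y_j)\lesssim2^{-2n}m_j$, which is summable.

\emph{Proof of (ii).} Write $\chi=\pi v_0+\xi$. Then $\xi\in X_h$ is determined by $a(\xi,v_h)=\widetilde F(v_h)$ for all $v_h\in X_h$, where $\widetilde F:=F-a(\pi v_0,\cdot)$. The multiplier is $\lambda_j=a(\chi,\theta_j)-F(\theta_j)$. Since $|\pi v_0|_*\lesssim|v_0|_*$, part (i) gives $|\widetilde F|'\lesssim|v_0|_*+|F|'$ and $|\lambda|_\circ\lesssim|\chi|_*+|F|'$. It remains to show
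\begin{equation}\label{eq:goal}
\alpha_l:=H^{s-d/2}\en{S_l\xi}\lesssim m_l|\widetilde F|' ,
\end{equation}
since this implies $|\xi|_*\lesssim|\widetilde F|'$. This is a decay result in the spirit of \cite{Jaf90}.

Let $N$ be large, and let constants be independent of $N$ for the moment. Put
\[
\mathcal N_j(n):=\{l:|y_l-y_j|\le nNH\},\qquad\bar m_j:=\max_l\ m_l\Big(1+\frac{|y_l-y_j|}{NH}\Big)^{-2-\sigma}.
\]
Then $m_j\le\bar m_j\lesssim N^{2+\sigma}m_j$, and $\bar m_l\le(1+n)^{2+\sigma}\bar m_j$ for $l\in\mathcal N_j(n)$. Let $\Xi$ be the least number such that $\sum_{l\in\mathcal N_j(1)}\alpha_l^2\le N^d\Xi^2\bar m_j^2$ for all $j$. A covering argument gives, for $n\ge1$,
\[
\sum_{l\in\mathcal N_j(n)}\alpha_l^2\lesssim n^{d+4+2\sigma}N^d\Xi^2\bar m_j^2,\qquad\sum_{l\in\mathcal N_j(n)}\alpha_l\lesssim n^{d+2+\sigma}N^d\Xi\bar m_j .
\]
Fix $j$. Choose numbers $t_l\in[0,1]$ that equal $1$ on $\mathcal N_j(2)$, vanish outside $\mathcal N_j(3)$, and satisfy $|t_l-t_k|\le\varkappa_{lk}/N$. The function $\xi^t:=\sum_lt_lS_l\xi\in X_h$ coincides with $\xi$ on $B_l$ for $l\in\mathcal N_j(1)$. Hence \eqref{eq:frame} gives $\sum_{l\in\mathcal N_j(1)}\alpha_l^2\lesssim H^{2s-d}\en{\xi^t}^2$. On the other hand,
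\[
\en{\xi^t}^2=\widetilde F\Big(\sum_lt_l^2S_l\xi\Big)-\frac12\sum_{l,k}(t_l-t_k)^2a(S_l\xi,S_k\xi).
\]
Multiply by $H^{2s-d}$. The first term is then $\lesssim N^d|\widetilde F|'\Xi\bar m_j^2$. In the double sum we use \eqref{eq:offdiag} with $n=2$. By Schur's test, the pairs with $l,k\in\mathcal N_j(6)$ contribute $\lesssim N^{d-2}\Xi^2\bar m_j^2$. In every other nonzero term, one index lies in $\mathcal N_j(3)$ and the other outside $\mathcal N_j(6)$. These terms contribute at most
\[
CN^d\Xi\bar m_j\sum_{n=1,2,4,\dots}(nN)^{-d-2-2s}\,n^{d+2+\sigma}N^d\Xi\bar m_j\lesssim N^{d-2-2s}\Xi^2\bar m_j^2 ,
\]
because $\sigma<2s$. Altogether, $\Xi^2\lesssim|\widetilde F|'\Xi+N^{-2}\Xi^2$. Fixing $N$ large proves \eqref{eq:goal}.
\end{proof}

\begin{lemma}\label{lem:interp}
Let $v$ vanish outside $\Omega$ and satisfy $|\nabla^nv|\le w\delta^{-n}$ in $\Omega$ for $n=0,1,2$. Let $\psi$ be $1$ or one of the $\psi_j$. Then
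\begin{equation}\label{eq:interp}
\en{\psi(v-I_hv)}^2\lesssim\int_S\gamma^2(h/\delta_h)^{4-2s},
\end{equation}
where $S$ is the $h$-neighborhood in $\Omega$ of the support of $\psi(v-I_hv)$. Moreover, $\varepsilon_M:=|w-I_hw|_*$ tends to $0$ as $M\to\infty$, uniformly in the mesh.
\end{lemma}

\begin{proof}
Let $\rho:=\min\{\delta,h\}$ and $e:=v-I_hv$. Split the double integral that defines the norm at $|x-y|=\rho(x)/2$. On the far part, $|x-y|\ge\rho(y)/3$ holds as well. This gives
\[
\en{\psi e}^2\lesssim\int_{\Omega\cap\supp(\psi e)}\rho^{-2s}(e^2+\rho^2|\nabla e|^2).
\]
Where $\delta>(C_0+2)h$, we have $|e|+h|\nabla e|\lesssim w(h/\delta)^2$. Elsewhere, $|v|+\delta|\nabla v|\lesssim\gamma\delta^s$ and $|I_hv|+\delta|\nabla I_hv|\lesssim W(x,h)\delta/h$. There, $W(x,h)h^{-s}\simeq\gamma$ on a corkscrew ball in $B(x,h)$. This proves \eqref{eq:interp}.

On $\Omega\cap B_j$ we have $\gamma\lesssim w(y_j)\delta_j^{-s}(1+H/r)^s$. Indeed, $\gamma(x)\simeq\gamma(y_j)$ if $r(x)\ge H$, and $W(x,r(x))\le W(x,H)\simeq w(y_j)$ otherwise. Therefore
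\[
\frac{H^{2s-d}\en{\psi_j(w-I_hw)}^2}{m_j^2}\lesssim\Big(\frac{\delta_j}H\Big)^{4-2s}H^{-d}\int_{\Omega\cap B_j}\Big(1+\frac Hr\Big)^{2s}\Big(\frac h{\delta_h}\Big)^{4-2s}.
\]
If $\delta_j$ exceeds the diameter of $B_j$, the right-hand side is $\lesssim M^{2s-4}$. Otherwise $\delta_j\simeq H$. Then H\"older's inequality with an exponent $q\in(1,1/s)$, together with \eqref{eq:geom}, bounds it by $CM^{-(1-1/q)}$.
\end{proof}

\begin{proof}[Proof of the convergence of \eqref{eq:iter} and of Theorem~\ref{thm:main}(i)]
Let $x_i\in B_j$. By \eqref{eq:growth} and \eqref{eq:wsize}, $w(x_i)\gtrsim(\delta(x_i)/\delta_j)^{2s}w(y_j)$. Hence
\begin{equation}\label{eq:Dbound}
|D_i(\lambda)|\lesssim|\lambda|_\circ\,h^d\,\delta(x_i)^{-2s}(H/\delta_j)^{2-2s}.
\end{equation}
We have $h^d\delta(x_i)^{-2s}v_h(x_i)^2\lesssim\int_{\supp\phi_i}v_h^2\delta^{-2s}$. So Hardy's inequality gives, for $v_h\in V_h$,
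\begin{equation}\label{eq:bbound}
|b_\lambda(v_h,v_h)|\lesssim|\lambda|_\circ\en{v_h}^2,\qquad|b_\lambda(v_h,\cdot)|'\lesssim|\lambda|_\circ|v_h|_* .
\end{equation}
Let $\mathsf x^n:=(w_h^n-w,\lambda^n)$, measured in the norm $\|(\chi,\lambda)\|:=|\chi|_*+|\lambda|_\circ$. We apply Lemma~\ref{lem:linear}(ii) to \eqref{eq:iter} with $v_0=I_hw-w$, and to the difference of two steps with $v_0=0$. With \eqref{eq:bbound} we get, for some $C\ge1$,
\begin{align*}
\|\mathsf x^{n+1}\|&\le C\big(\varepsilon_M+\|\mathsf x^n\|(\|\mathsf x^n\|+\varepsilon_M)\big),\\
\|\mathsf x^{n+1}-\mathsf x^n\|&\le C\big(\|\mathsf x^n\|+\|\mathsf x^{n-1}\|+\varepsilon_M\big)\|\mathsf x^n-\mathsf x^{n-1}\|.
\end{align*}
Also $\|\mathsf x^0\|=\varepsilon_M$. By Lemma~\ref{lem:interp} we can choose $M_0$ so that, for $M\ge M_0$, all iterates satisfy $\|\mathsf x^n\|\le2C\varepsilon_M$ and the contraction factor is at most $1/2$. After enlarging $M_0$, statement (i) follows from \eqref{eq:Dbound} and \eqref{eq:bbound}.
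\end{proof}

By \eqref{eq:D} we have $b_\lambda(I_hw,v_h)=\skp{\lambda,v_h}$. So the limit $\chi:=w_h-w$ satisfies
\begin{equation}\label{eq:calibrated}
\chi\in X,\qquad|\chi|_*\lesssim1,\qquad a(\chi,v_h)=b(w_h,v_h)\quad\forall v_h\in V_h .
\end{equation}

\subsection{Global estimates}\label{sec:global}

From now on $M$ is fixed, so $H\simeq h$. We call a function on $\Omega$ \emph{slowly varying} if its values at points of distance $\lesssim h$ are comparable. Examples are $\delta_h$, $r_h$, $\omega$, $\Lambda$, and
\[
\widetilde w:=\omega\,(\delta_h/r_h)^s,\qquad m:=\widetilde w\,(h/\delta_h)^2,\qquad G:=r_h^{\beta-s-1}.
\]
By \eqref{eq:wsize}, $\widetilde w\simeq w(y_j)$ and $m\simeq m_j$ on $\Omega\cap B_j$. We apply inverse estimates to $w_h-I_hw$, which satisfies $|w_h-I_hw|_*\lesssim1$. Together with \eqref{eq:wder} this gives
\begin{equation}\label{eq:pointwise}
|\chi|\lesssim m,\qquad w+|w_h|+\delta_h|\nabla w_h|\lesssim\widetilde w .
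\end{equation}
We record that $\Lambda\gtrsim1$ and
\begin{equation}\label{eq:weights}
\widetilde w\Lambda=G\delta_h^s,\qquad m\Lambda=G\delta_h^s(h/\delta_h)^2,\qquad\int_\Omega\Big(G^2+G\delta_h^{s-1}+G^2\big(r_h/\delta_h\big)^{1-s}\Big)\lesssim1 .
\end{equation}
To see the last bound, note that $r_h^{s-1}\lesssim G$, so the third integrand dominates the other two. In case (S) it is $\lesssim\delta^{s-1}$. In case (P), its integral over $\{r_h\simeq t\}$ is $\lesssim t^{2(\beta-s)}$ by \eqref{eq:geom}. This is summable over dyadic $t$, because $\beta>s$.

The function $\chi$ enters through two estimates. If $\Psi$ is slowly varying, then $\chi\in X$ implies
\begin{equation}\label{eq:mean}
|\skp{\chi,\Phi}|\lesssim h\int_\Omega m\Psi\qquad\text{whenever }|\nabla\Phi|\le\Psi\text{ in }\Omega .
\end{equation}
Moreover, \eqref{eq:res} and \eqref{eq:tools}, applied to the functions $\psi_jv$, give
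\begin{equation}\label{eq:achi}
|a(\chi,v)|\lesssim h^{d/2-2s}\sum_jm_j\big\||v|+h|\nabla v|\big\|_{L^2(B_j)}\qquad\forall v\in H^1_0(\Omega).
\end{equation}

Let $f$ and $\varphi$ have $C^2$-norm at most $1$. Let $g$ and $k$ be the functions of Lemma~\ref{lem:g} for $u=\A^{-1}f$ and $z=\A^{-1}\varphi$. Both are Lipschitz on $\Omega$, so they are multipliers on $\Hs$. Write $\Delta g:=g(x)-g(y)$. The commutators of first and second order are
\begin{align*}
\C_g(\chi,v)&:=a(g\chi,v)-a(\chi,gv)=\frac12\iint\Delta g\,\big(\chi(y)v(x)-\chi(x)v(y)\big)K(x-y),\\
\C_{g,k}(\chi,v)&:=a(g\chi,kv)+a(k\chi,gv)-a(\chi,gkv)-a(gk\chi,v)=\iint\Delta g\,\Delta k\,\chi(x)v(y)K(x-y).
\end{align*}
Both integrals extend only over $\Omega\times\Omega$.

\begin{lemma}\label{lem:comm}
For $v\in\Hs$ we have $|\C_g(\chi,v)|\lesssim h\en v$. If in addition $|v|\lesssim\widetilde w$, then $|\C_{g,k}(\chi,v)|\lesssim h^2$.
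\end{lemma}

\begin{proof}
Let $R:=|x-y|$. Weights without an argument are evaluated at $x$. We call $y$ \emph{near} if $R\le r(x)/2+2h$, and \emph{far} otherwise. In case (S), all points are near. For near $y$ we have $r_h(y)\simeq r_h$, and \eqref{eq:g1}, \eqref{eq:g2} give $|\Delta g|\lesssim\Lambda R$. For far $y$ we have $R\gtrsim r_h+r_h(y)$. Then \eqref{eq:g2}, used in both directions, gives
\begin{equation}\label{eq:far}
\omega(y)|\Delta g|\lesssim r_h^{\beta-\sigma}R^\sigma,\qquad\omega\,|\Delta g|\lesssim r_h(y)^{\beta-\sigma}R^\sigma .
\end{equation}
The same bounds hold for $k$. With a smooth radial cut-off, split $K=K_0+K_1$, where $K_0$ is supported in $R\le2h$ and $|\nabla^nK_1|\lesssim(h+R)^{-d-2s-n}$.

\emph{Step 1: $\C_g$, kernel $K_0$.} Write
\[
\chi(y)v(x)-\chi(x)v(y)=\chi(y)(v(x)-v(y))-(\chi(x)-\chi(y))v(y).
\]
Apply the Cauchy--Schwarz inequality on each cell and use $\en{\psi_j\chi}\lesssim h^{d/2-s}m_j$. The contribution of $K_0$ is at most
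\[
Ch^{1-s}\|m\Lambda\|_{L^2}\en v+Ch^{1-2s}\|m\Lambda\delta_h^s\|_{L^2}\|v/\delta_h^s\|_{L^2}.
\]
Since $m\Lambda\le Gh^s$ and $m\Lambda\delta_h^s\le Gh^{2s}$, this is $\lesssim h\en v$.

\emph{Step 2: $\C_g$, kernel $K_1$.} This part equals $-\skp{\chi,\Phi}$ with $\Phi(x):=\int\Delta g\,v(y)K_1(x-y)\,dy$. The maximal function
\[
\mathcal M(x):=\sup_{t\ge h}t^{-d}\int_{\Omega\cap B(x,t)}|v|\delta^{-s}
\]
is slowly varying, and $\|\mathcal M\|_{L^2}\lesssim\en v$. We have $\delta(y)\le(\delta_h/h)(h+R)$. So the term of $\nabla\Phi$ that contains $\nabla g$, and the near part of the term that contains $\nabla K_1$, are bounded by
\[
C\Lambda\int|v(y)|(h+R)^{-d-2s}\,dy\lesssim\Lambda\delta_h^sh^{-2s}\mathcal M .
\]
For far $y$, use the second bound in \eqref{eq:far}, together with $\delta(y)\le r_h(y)\lesssim R$ and $\beta+s>\sigma$. The far part is at most
\[
C\omega^{-1}\int_{R\gtrsim r_h}R^{\beta-s-1-d}|v(y)|\delta(y)^{-s}\,dy\lesssim\omega^{-1}G\mathcal M .
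\]
Both bounds, multiplied by $m$, are $\lesssim G\mathcal M$. Now \eqref{eq:mean} gives $|\skp{\chi,\Phi}|\lesssim h\|G\|_{L^2}\en v$.

\emph{Step 3: $\C_{g,k}$.} The contribution of $K_0$ is at most
\begin{equation}\label{eq:nearK}
Ch^{2-2s}\int_\Omega m\widetilde w\Lambda^2=Ch^2\int_\Omega G^2(h/\delta_h)^{2-2s}\lesssim h^2 .
\end{equation}
The contribution of $K_1$ is $\skp{\chi,\Phi}$, where now $\Phi(x):=\int\Delta g\,\Delta k\,v(y)K_1(x-y)\,dy$.

For near $y$ we have $|\nabla_x(\Delta g\,\Delta k\,K_1)|\lesssim\Lambda^2(h+R)^{1-d-2s}$ and $|v(y)|\lesssim\omega r_h^{-s}(\delta_h/h)^s(h+R)^s$. So the near points contribute $\lesssim G^2r_h(\delta_h/h)^s$ to $\omega|\nabla\Phi|$.

For far $y$ we use $|v(y)|\lesssim\omega(y)$ and \eqref{eq:far}. These points contribute at most
\[
C\int_{R\gtrsim r_h}\Big(r_h^{2\beta-\sigma-1}R^{\sigma-d-2s}+r_h^{\beta-\sigma}r_h(y)^{\beta-\sigma}R^{2\sigma-d-2s-1}\Big)dy\lesssim r_h^{2\beta-2s-1}=G^2r_h .
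\]
Here we used $\sigma<2s$, $\beta<1$, and $\int_{B(x,t)}r(y)^{\beta-\sigma}dy\lesssim t^{d+\beta-\sigma}$, which follows from \eqref{eq:geom}. By \eqref{eq:mean} and \eqref{eq:weights},
\[
|\skp{\chi,\Phi}|\lesssim h\int_\Omega\frac m\omega\,G^2r_h\Big(\frac{\delta_h}h\Big)^s\le h^2\int_\Omega G^2\Big(\frac{r_h}{\delta_h}\Big)^{1-s}\lesssim h^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We compare $u_h^*$ with $U_h:=I_h(gw_h)$. For the dual problem, put $Z_h:=I_h(kw_h)$. Define $\rho_u$ and $\rho_z$ by
\[
U_h-u=g\chi+\rho_u,\qquad Z_h-z=k\chi+\rho_z .
\]

\emph{Step 1: The remainders.} We have $\rho_u=e-(u-gw)$ with $e:=U_h-gw_h$. By \eqref{eq:g1} and \eqref{eq:pointwise},
\[
|e|+h|\nabla e|\lesssim h^2\Lambda\widetilde w/\delta_h=h^2G\delta_h^{s-1}.
\]
Together with \eqref{eq:tools}, \eqref{eq:weights}, and \eqref{eq:g3}, this gives
\begin{equation}\label{eq:rho}
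\en{U_h-gw_h}+\en{\rho_u}\lesssim h,\qquad\|\rho_u\|_{L^1}\lesssim h^2 .
\end{equation}
The same holds for $z$. Since $hm\Lambda\le h^2G\delta_h^{s-1}$, estimate \eqref{eq:mean} yields
\begin{equation}\label{eq:chiweak}
|\skp{\chi,\Phi}|\lesssim h^2\qquad\text{whenever }|\nabla\Phi|\lesssim\Lambda .
\end{equation}
In particular, $|\skp{\chi,\varphi}|+|\skp{U_h-u,\varphi}|\lesssim h^2$.

\emph{Step 2: Consistency of first order.} The form $b$ is diagonal. Hence, by \eqref{eq:calibrated},
\[
b(U_h,v_h)=b(w_h,I_h(gv_h))=a(\chi,I_h(gv_h)).
\]
So $\zeta:=U_h-u_h^*$ satisfies
\begin{equation}\label{eq:residual}
a_h(\zeta,v_h)=\Res(v_h):=a(U_h-u,v_h)-a(\chi,I_h(gv_h))\qquad\forall v_h\in V_h .
\end{equation}
We rewrite the residual as
\[
\Res(v_h)=\C_g(\chi,v_h)+a(\rho_u,v_h)+a(\chi,gv_h-I_h(gv_h)).
\]
The first two terms are $\lesssim h\en{v_h}$ by Lemma~\ref{lem:comm} and \eqref{eq:rho}. For the third we use \eqref{eq:achi}, elementwise interpolation, and \eqref{eq:tools}. It is at most
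\[
Ch^{2-2s}\|m\Lambda\|_{L^2}\big(\|\nabla v_h\|_{L^2}+\|v_h/r_h\|_{L^2}\big)\lesssim h^{2-2s}h^sh^{s-1}\en{v_h}.
\]
Since $a_h$ is coercive, we conclude
\begin{equation}\label{eq:close}
|\Res(v_h)|\lesssim h\en{v_h},\qquad\en\zeta\lesssim h .
\end{equation}
In the same way, $\en{Z_h-z_h^*}\lesssim h$ for the corrected approximation $z_h^*$ of $z$.

\emph{Step 3: Consistency of second order.} We show $\Res(Z_h)=\skp{U_h-u,\varphi}+\mathcal O(h^2)$. By definition,
\[
\Res(Z_h)-\skp{U_h-u,\varphi}=a(U_h-u,Z_h-z)-a(\chi,I_h(gkw_h)).
\]
Write $I_h(gkw_h)=gZ_h+kU_h-gkw_h+q$, where
\[
q(x)=\sum_iw_h(x_i)\phi_i(x)\,(g(x_i)-g(x))\,(k(x_i)-k(x)).
\]
The definitions of $\rho_u$, $\rho_z$, and the commutators give
\begin{gather*}
a(U_h-u,Z_h-z)=a(\rho_u,\rho_z)+a(g\chi,Z_h)+a(k\chi,U_h)-a(g\chi,k\chi)-\skp{\chi,g\varphi+kf},\\
a(g\chi,Z_h)-a(\chi,gZ_h)=\C_g(\chi,Z_h-kw_h)+a(g\chi,kw_h)-a(\chi,gkw_h),\\
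a(g\chi,kw_h)+a(k\chi,gw_h)-a(\chi,gkw_h)-a(g\chi,k\chi)=\C_{g,k}(\chi,w_h-\tfrac12\chi)+a(gk\chi,w).
\end{gather*}
We also use the second line with the roles of $u$ and $z$ exchanged. Combining these identities, we find
\begin{align*}
\Res(Z_h)-\skp{U_h-u,\varphi}={}&a(\rho_u,\rho_z)+\C_g(\chi,Z_h-kw_h)+\C_k(\chi,U_h-gw_h)\\
&+\C_{g,k}(\chi,w_h-\tfrac12\chi)-\skp{\chi,g\varphi+kf-gk\A w}-a(\chi,q).
\end{align*}
The first four terms are $\mathcal O(h^2)$ by \eqref{eq:rho} and Lemma~\ref{lem:comm}, and the fifth by \eqref{eq:chiweak}. For the last, note that $|q|+h|\nabla q|\lesssim h^2\widetilde w\Lambda^2$. So \eqref{eq:achi} bounds it by the integral in \eqref{eq:nearK}.

\emph{Step 4: Duality.} By symmetry of $a_h$, we have $\skp{\zeta,\varphi}=a_h(\zeta,z_h^*)=\Res(z_h^*)$. Therefore
\[
\skp{u-u_h^*,\varphi}=\Res(z_h^*-Z_h)+\Res(Z_h)-\skp{U_h-u,\varphi}=\mathcal O(h^2)
\]
by Steps 2 and 3.
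\end{proof}

\subsection{Local estimates}\label{sec:local}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Let $\|f\|_{C^2(\overline\Omega)}\le1$. Fix cut-off functions $\eta_0,\dots,\eta_N\in C_0^\infty(\Omega)$ with values in $[0,1]$, such that $\eta_0=1$ near $\overline{\Omega_0}$ and $\eta_{n+1}=1$ near $\supp\eta_n$. The number $N$ depends only on $s$ and is chosen in Step~3.

By the previous proof, each $e\in\{\chi,\,U_h-u,\,\zeta\}$ satisfies $|\skp{e,\varphi}|\lesssim h^2\|\varphi\|_{C^2(\overline\Omega)}$. Let $v$ be supported in a fixed compact subset of the interior of $\{\eta_n=1\}$. Since $K$ is smooth away from $0$,
\begin{equation}\label{eq:tail}
|a((1-\eta_n)e,v)|=|\skp{e,(1-\eta_n)(K*v)}|\lesssim h^2\|v\|_{L^2}.
\end{equation}
On compact subsets of $\Omega$ we have $m\simeq h^2$ and $|D_i|\lesssim h^{d+2-2s}$, and $g$ is bounded in $C^2$. Inverse estimates for $w_h-I_hw$ show that on such sets
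\begin{equation}\label{eq:inner}
|e|+h|\nabla e|\lesssim h^2\qquad\text{for }e\in\{\chi,\,U_h-u\}.
\end{equation}

\emph{Step 1: Interior consistency.} For these two functions $e$, and $v$ as above, \eqref{eq:tail} and \eqref{eq:inner} give
\[
|a(e,v)|\lesssim\min\{h^2\|v\|_{H^{2s}(\R^d)},\ h^{2-s}\en v\}.
\]
Let $v_h\in V_h$ and $v\in H^{2s}(\R^d)$ both be supported in such a compact set. In \eqref{eq:residual}, insert $v_h=v+(v_h-v)$ and $I_h(gv_h)=gv+g(v_h-v)+(I_h(gv_h)-gv_h)$. With \eqref{eq:super} and $a=a_h+b$, we obtain
\begin{equation}\label{eq:icons}
|a(\zeta,v_h)|\lesssim h^2\|v\|_{H^{2s}(\R^d)}+h^{2-s}\en{v_h-v}+h^{2-2s}\|\zeta\|_{L^2(\supp v_h)}\|v_h\|_{L^2}.
\end{equation}

\emph{Step 2: Energy estimate.} Put $E_n:=\en{\eta_n\zeta}$ and $L_n:=\|\eta_n\zeta\|_{L^2}$. We use \eqref{eq:ims} with $\eta=\eta_n$ and $v=\zeta$. In the double integral, split $\zeta=\eta_{n+1}\zeta+(1-\eta_{n+1})\zeta$. By Schur's test and \eqref{eq:tail}, it is $\lesssim L_{n+1}^2+h^2L_{n+1}$.

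Let $v_h:=I_h(\eta_n^2\zeta)$. By \eqref{eq:super}, $\en{\eta_n^2\zeta-v_h}\lesssim h^{1-s}L_{n+1}$. Using $\en\zeta\lesssim h$, and \eqref{eq:icons} with $v=0$, we get
\[
|a(\zeta,\eta_n^2\zeta)|\lesssim h^{2-s}(E_n+L_{n+1})+L_{n+1}^2 .
\]
Hence $E_n\lesssim h^{2-s}+L_{n+1}$.

\emph{Step 3: Local duality.} Let $\Gamma$ be the fundamental solution $c|x|^{2s-d}$, multiplied by a cut-off function with small support that equals $1$ near $0$. Then $(-\Delta)^s\Gamma$ is the Dirac measure plus a smooth integrable function $\Gamma'$ with bounded derivatives.

Let $\varphi:=\eta_n^2\zeta$ and $v:=\Gamma*\varphi$. Then $\|v\|_{H^{2s}(\R^d)}\lesssim L_n$, and $v$ is supported in the interior of $\{\eta_{n+1}=1\}$. The Cl\'ement interpolant $v_h$ of $v$ satisfies $\en{v-v_h}\lesssim h^sL_n$ and $\|v_h\|_{L^2}\lesssim L_n$. By \eqref{eq:tail} and \eqref{eq:icons},
\[
L_n^2=a(\zeta,v-v_h)+a(\zeta,v_h)-\skp{\zeta,\Gamma'*\varphi}\lesssim\big(h^sE_{n+1}+h^2+h^{2-2s}L_{n+1}\big)L_n .
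\]
With Step~2 this gives $L_n\lesssim h^2+h^\kappa L_{n+2}$, where $\kappa:=\min\{s,2-2s\}$. Since $L_N\lesssim h$ by \eqref{eq:close}, the choice $N=2\lceil1/\kappa\rceil$ yields $L_0\lesssim h^2$.

An inverse estimate and \eqref{eq:inner} now show $\|u-u_h^*\|_{L^2}+h\|\nabla(u-u_h^*)\|_{L^2}\lesssim h^2$ on a neighborhood of $\overline{\Omega_0}$. Interpolation between $L^2$ and $H^1$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:pollution}}\label{sec:proof2}

Let $\Pi$ be the $a$-orthogonal projection onto $S_0^{p,1}(\T_h)$, and put
\[
\mathcal E_h(v,v'):=h^{-1}a(v-\Pi v,v'-\Pi v').
\]
By Galerkin orthogonality, $h^{-1}\skp{u-u_h,\varphi}=\mathcal E_h(u,z)$.

\emph{Step 1: $\gamma_w\in L^2(\partial\Omega)$.} Only case (P) needs an argument. On Lipschitz domains, the solution with right-hand side in $B^{1/2-s}_{2,1}(\Omega)$ belongs to $B^{s+1/2}_{2,\infty}(\R^d)$, \cite{BLiN24,BLiN22}. So the second differences of $w$ with step $t$ have $L^2$-norm $\lesssim t^{s+1/2}$.

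Let $F$ be a compact subset of the relative interior of a facet, and take the step in the direction of the outer normal. For small $t$, the second difference equals $w$ on the layer of thickness $t$ over $F$. The integral of $w^2$ over this layer is thus $\lesssim t^{1+2s}$. Letting $t\to0$ gives $\int_F\gamma_w^2\lesssim1$, uniformly in $F$. By \eqref{eq:wder}, $|\gamma_u|\lesssim\gamma_w\|f\|_{C^2(\overline\Omega)}$, so $\gamma_u\in L^2(\partial\Omega)$ as well.

\emph{Step 2: Upper bound.} Let $x\in\Omega$. On a fixed fraction of $\partial\Omega\cap B(x,2\delta(x))$ we have $r\simeq r(x)$, and hence $\gamma_w\simeq\gamma(x)$. Thus
\[
\gamma(x)^2\lesssim\delta(x)^{1-d}\int_{\partial\Omega\cap B(x,2\delta(x))}\gamma_w^2\,dS .
\]
Insert this in \eqref{eq:interp} with $\psi=1$ and exchange the order of integration. The factor that multiplies $\gamma_w(\xi)^2$ is at most
\[
C\int_S|x-\xi|^{1-d}\Big(\frac h{h+|x-\xi|}\Big)^{4-2s}dx .
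\]
This is $\mathcal O(h)$ uniformly, and it is $o(h)$ if $\xi\notin\supp v$. Since $V_h\subset S^{p,1}_0(\T_h)$, dominated convergence gives
\begin{equation}\label{eq:upper}
\limsup_{h\to0}\mathcal E_h(v,v)\lesssim\int_{\partial\Omega\cap\supp v}\gamma_w^2\,dS\qquad\text{if }|\nabla^nv|\le w\delta^{-n},\ n=0,1,2 .
\end{equation}

\emph{Step 3: The defect measure.} Let $e:=h^{-1/2}(w-\Pi w)$. By \eqref{eq:upper} it is bounded in $\Hs$. By Galerkin orthogonality it converges weakly to $0$, so $\|e\|_{L^2}\to0$. The densities $\frac12\int(e(x)-e(y))^2K(x-y)\,dy$ are bounded in $L^1(\R^d)$. Along a subsequence they converge weakly-$*$ to a measure $\mu\ge0$.

Let $\eta,\eta'\in C^2_0(\R^d)$. We have
\[
h^{-1/2}(1-\Pi)(\eta w)-\eta e=h^{-1/2}(1-\Pi)(\eta\Pi w)-\Pi(\eta e).
\]
The first bound in \eqref{eq:super} also holds for Lagrange interpolation of degree $p$. So the first term on the right is $\mathcal O(h^{1/2})$ in $\Hs$. For the second term, let $v_h\in S^{p,1}_0(\T_h)$. Then
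\[
|a(\eta e,v_h)|\le|a(e,(1-\Pi)(\eta v_h))|+|a(\eta e,v_h)-a(e,\eta v_h)|\lesssim(h\en e+\|e\|_{L^2})\en{v_h}.
\]
Here we used the identity
\[
a(\eta e,v)-a(e,\eta v)=\iint(\eta(x)-\eta(y))(v(x)-v(y))e(y)K(x-y)-\skp{ev,(-\Delta)^s\eta}.
\]
Thus $h^{-1/2}(1-\Pi)(\eta w)-\eta e\to0$ in $\Hs$. The product rule for differences and $\|e\|_{L^2}\to0$ now give
\begin{equation}\label{eq:mu}
\lim_{h\to0}\mathcal E_h(\eta w,\eta'w)=\lim_{h\to0}a(\eta e,\eta'e)=\int\eta\eta'\,d\mu .
\end{equation}

\emph{Step 4: The density of $\mu$.} By \eqref{eq:upper} and \eqref{eq:mu}, $\mu$ is supported on $\partial\Omega$. Let $\xi\in\partial\Omega\setminus\Sigma$, and let $t$ be so small that $w/\delta^s\simeq\gamma_w(\xi)$ on $\Omega\cap B(\xi,2t)$. Take a cut-off function $\eta$ between $B(\xi,t)$ and $B(\xi,2t)$ with $|\nabla^n\eta|\lesssim t^{-n}$. Then \eqref{eq:upper} gives $\mu(B(\xi,t))\lesssim\gamma_w(\xi)^2t^{d-1}$.

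Conversely, for small $h$ the set $B(\xi,t)$ contains $\gtrsim(t/h)^{d-1}$ disjoint balls $B$ of radius $h/C_0$, each lying in one element, on which $\delta\simeq h$. After rescaling $B$ to unit size, $h^{-s}w$ is uniformly close, as $h\to0$, to a function $c\,(x\cdot\nu+c')^s$. Here $|\nu|=1$, $c\simeq\gamma_w(\xi)$, and $x\cdot\nu+c'\simeq1$. None of these functions is a polynomial. By compactness, their $L^2$-distance from the polynomials of degree $p$ is $\gtrsim\gamma_w(\xi)$. The Poincar\'e inequality then gives
\[
|w-v_h|^2_{H^s(B)}\gtrsim h^d\gamma_w(\xi)^2\qquad\forall v_h\in S^{p,1}_0(\T_h).
\]
Summing over the balls and using \eqref{eq:mu}, we get $\mu(B(\xi,2t))\gtrsim\gamma_w(\xi)^2t^{d-1}$. By differentiation of measures, $\mu=\ell\gamma_w^2\,dS$ on $\partial\Omega\setminus\Sigma$ with $\ell\simeq1$.

\emph{Step 5: Conclusion.} Let $\vartheta_t$ be a smooth function with $\vartheta_t=0$ on $\{r\le t\}$, $\vartheta_t=1$ on $\{r\ge2t\}$, and $|\nabla^n\vartheta_t|\lesssim t^{-n}$. In case (S), take $\vartheta_t=1$. By Lemma~\ref{lem:reg}, the functions $\vartheta_tu/w$ and $\vartheta_tz/w$ extend to functions in $C^2_0(\R^d\setminus\Sigma)$. So \eqref{eq:mu} gives
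\[
\lim_{h\to0}\mathcal E_h(\vartheta_tu,\vartheta_tz)=\int_{\partial\Omega}\vartheta_t^2\,\ell\,\gamma_u\gamma_z\,dS .
\]
We apply \eqref{eq:upper} to multiples of $u$, $z$, $(1-\vartheta_t)u$, and $(1-\vartheta_t)z$, which is possible by \eqref{eq:wder}. With the Cauchy--Schwarz inequality,
\[
\limsup_{h\to0}|\mathcal E_h(u,z)-\mathcal E_h(\vartheta_tu,\vartheta_tz)|\lesssim\Big(\int_{\partial\Omega\cap\{r\le2t\}}\gamma_w^2\,dS\Big)^{1/2}.
\]
By Step~1, the right-hand side tends to $0$ with $t$. This proves \eqref{eq:limit}.

Finally, let $f\ge0$, $f\not\equiv0$, and choose $0\le\varphi\in C_0^\infty(\Omega_0)$, $\varphi\not\equiv0$. Then $u$ and $z$ are positive in $\Omega$. The Poisson kernel argument in Step~4 of the proof of Lemma~\ref{lem:reg} shows that $\gamma_u,\gamma_z>0$ on $\partial\Omega\setminus\Sigma$. So the limit in \eqref{eq:limit} is positive. Hence there is no sequence of admissible meshes with $h\to0$ and $\|u-u_h\|_{L^1(\Omega_0)}=o(h)$, which is the last assertion. \qed

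\begin{thebibliography}{BFMMS26}
\small
\bibitem[AB17]{AB17} G.~Acosta and J.~P. Borthagaray, A fractional Laplace equation: regularity of solutions and finite element approximations, SIAM J. Numer. Anal. 55 (2017).
\bibitem[AR20]{AR20} N.~Abatangelo and X.~Ros-Oton, Obstacle problems for integro-differential operators: higher regularity of free boundaries, Adv. Math. 360 (2020); arXiv:1909.10339.
\bibitem[BFMMS26]{BFMMS26} B.~Bahr, M.~Faustmann, C.~Marcati, J.~M. Melenk, and C.~Schwab, Exponential convergence of $hp$-FEM for the integral fractional Laplacian on cuboids, arXiv:2603.09449.
\bibitem[BLN21]{BLN21} J.~P. Borthagaray, D.~Leykekhman, and R.~H. Nochetto, Local energy estimates for the fractional Laplacian, SIAM J. Numer. Anal. 59 (2021); arXiv:2005.03786.
\bibitem[BLiN22]{BLiN22} J.~P. Borthagaray, W.~Li, and R.~H. Nochetto, Fractional elliptic problems on Lipschitz domains: regularity and approximation, arXiv:2212.14070.
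\bibitem[BLiN24]{BLiN24} J.~P. Borthagaray, W.~Li, and R.~H. Nochetto, Quasi-linear fractional-order operators in Lipschitz domains, SIAM J. Math. Anal. 56 (2024).
\bibitem[Bog97]{Bog97} K.~Bogdan, The boundary Harnack principle for the fractional Laplacian, Studia Math. 123 (1997).
\bibitem[CS07]{CS07} L.~Caffarelli and L.~Silvestre, An extension problem related to the fractional Laplacian, Comm. Partial Differential Equations 32 (2007).
\bibitem[CSS08]{CSS08} L.~Caffarelli, S.~Salsa, and L.~Silvestre, Regularity estimates for the solution and the free boundary of the obstacle problem for the fractional Laplacian, Invent. Math. 171 (2008).
\bibitem[dTFG25]{dTFG25} F.~del Teso, S.~Fronzoni, and D.~G\'omez-Castro, Finite elements with weighted bases for the fractional Laplacian, arXiv:2511.01727.
\bibitem[ERW14]{ERW14} H.~Egger, U.~R\"ude, and B.~Wohlmuth, Energy-corrected finite element methods for corner singularities, SIAM J. Numer. Anal. 52 (2014).
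\bibitem[FKM22]{FKM22} M.~Faustmann, M.~Karkulik, and J.~M. Melenk, Local convergence of the FEM for the integral fractional Laplacian, SIAM J. Numer. Anal. 60 (2022); arXiv:2005.14109.
\bibitem[FKS82]{FKS82} E.~Fabes, C.~Kenig, and R.~Serapioni, The local regularity of solutions of degenerate elliptic equations, Comm. Partial Differential Equations 7 (1982).
\bibitem[FMMS23]{FMMS23} M.~Faustmann, C.~Marcati, J.~M. Melenk, and C.~Schwab, Exponential convergence of $hp$-FEM for the integral fractional Laplacian in polygons, SIAM J. Numer. Anal. 61 (2023); arXiv:2209.11468.
\bibitem[Gru15]{Gru15} G.~Grubb, Fractional Laplacians on domains, a development of H\"ormander's theory of $\mu$-transmission pseudodifferential operators, Adv. Math. 268 (2015).
\bibitem[HC16]{HC16} Z.-P. Hao and W.-R. Cao, An improved algorithm based on finite difference schemes for fractional boundary value problems with non-smooth solution, arXiv:1607.07096.
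\bibitem[Jaf90]{Jaf90} S.~Jaffard, Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur diagonale et quelques applications, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 7 (1990).
\bibitem[JZ14]{JZ14} B.~Jin and Z.~Zhou, A finite element method with singularity reconstruction for fractional boundary value problems, arXiv:1404.6840.
\bibitem[Lan72]{Lan72} N.~S. Landkof, Foundations of Modern Potential Theory, Springer, 1972.
\bibitem[LW26]{LW26} J.~Li and S.~Wu, Almost $L^\infty$-stability of the Ritz projection for the integral fractional Laplacian with $0<s\le\frac12$, arXiv:2610.11795.
\bibitem[MP14]{MP14} A.~M{\aa}lqvist and D.~Peterseim, Localization of elliptic multiscale problems, Math. Comp. 83 (2014).
\bibitem[NS74]{NS74} J.~A. Nitsche and A.~H. Schatz, Interior estimates for Ritz--Galerkin methods, Math. Comp. 28 (1974).
\bibitem[RS14]{RS14} X.~Ros-Oton and J.~Serra, The Dirichlet problem for the fractional Laplacian: regularity up to the boundary, J. Math. Pures Appl. 101 (2014).
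\bibitem[TTV18]{TTV18} S.~Terracini, G.~Tortone, and S.~Vita, On $s$-harmonic functions on cones, Anal. PDE 11 (2018).
\bibitem[ZG78]{ZG78} C.~Zenger and H.~Gietl, Improved difference schemes for the Dirichlet problem of Poisson's equation in the neighbourhood of corners, Numer. Math. 30 (1978).
\end{thebibliography}

\end{document}
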